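\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\GS}{\mathit{GS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the classification\\ of stationary Gaussian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the points of a Poisson process on $\R$ with intensity $\mm$ be displaced
by independent copies of a Gaussian process $\xi$. Kabluchko proved that the
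pairs $(\mm,\xi)$ for which the resulting particle system is stationary fall
into three families. His proof rests on Deny's theorem on convolution
equations. We give a short proof of the full classification whose only
analytic tool is the uniqueness of Laplace transforms. After multiplication by
a Gaussian weight, the finite-dimensional intensities of the system have an
explicit Laplace transform. If $\mm$ has a constant or exponential density,
the logarithm of this transform is a quadratic polynomial, and its
coefficients give two of the families. For every other $\mm$, a single
differentiation leads to the remaining family.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

A Poisson system of independent Markovian particles is in equilibrium exactly
when its intensity is an invariant measure of the motion~\cite{Brown}.
Kabluchko~\cite{K} determined the equilibria of systems whose particles follow
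a Gaussian process instead. Later work has dealt with particles in higher
dimensions~\cite{MS} and with L\'evy particles~\cite{EK,Scheffel}. This note
gives a short and elementary proof of Kabluchko's theorem.

Throughout, $\mm$ is a nonzero Borel measure on $\R$ such that
\begin{equation}\label{eq:int}
\int_\R e^{-\varepsilon x^2}\,\mm(dx)<\infty\qquad\text{for all }\varepsilon>0,
\end{equation}
and $\{\xi(t),\,t\in\R^d\}$ is a real Gaussian process. Its mean is arbitrary,
its distributions may be degenerate, and no regularity in $t$ is assumed. Take
a Poisson point process $\{U_i\}$ with intensity $\mm$ and, independently of
it, independent copies $\xi_i$ of $\xi$.

\begin{definition}
The \emph{Gaussian system} $\GS(\mm,\xi)$ is the collection of trajectories
$V_i(t)=U_i+\xi_i(t)$. It is \emph{stationary} if, for all $n\ge0$ and
$t_0,\dots,t_n\in\R^d$, the law of the point process
$\{(V_i(t_0+h),\dots,V_i(t_n+h))\}_i$ on $\R^{n+1}$ does not depend on
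$h\in\R^d$.
\end{definition}

\begin{remark}
The assumption $\mm\ne0$ is tacit in~\cite{K}. It only excludes the empty
system, which is stationary whatever $\xi$ may be.
\end{remark}

\subsection{Statement of the main result}

Put $\ee_\lambda(dx)=e^{-\lambda x}\,dx$. We call $\mm$ \emph{exponential} if
$\mm=\alpha\ee_\lambda$ for some $\alpha>0$ and $\lambda\in\R$, the value
$\lambda=0$ being allowed. A function $f:\R^d\to\R$ is \emph{additive} if
$f(s+t)=f(s)+f(t)$ for all $s,t$.

\begin{theorem}[Kabluchko~\cite{K}, Theorem 1.1]\label{thm:main}
The system $\GS(\mm,\xi)$ is stationary if and only if $(\mm,\xi)$ belongs to
one of the following families, in which $W$ denotes a centered Gaussian process
on $\R^d$ and $c$ a real constant.
\begin{itemize}
\item[$\cS_1$:] $\mm$ is arbitrary, and $\xi(t)=W(t)+c$ with $W$ stationary.
\item[$\cS_2$:] $\mm=\alpha\ee_0$ with $\alpha>0$, and $\xi(t)=W(t)+f(t)+c$,
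where $W$ has stationary increments and $f$ is additive.
\item[$\cS_3$:] $\mm=\alpha\ee_\lambda$ with $\alpha>0$, $\lambda\neq0$, and
$\xi(t)=W(t)-\frac\lambda2\Var W(t)+c$, where $W$ has stationary increments.
\end{itemize}
\end{theorem}

The family $\cS_3$ goes back to Brown and Resnick~\cite{BR} when $W$ is a
Brownian motion, and to Kabluchko, Schlather and de Haan~\cite{KSH} in general.
The hard part of the theorem is that there are no further examples. The proof
in~\cite{K} derives convolution equations for $\mm$ and solves them by Deny's
representation theorem~\cite{Deny}. This produces mixtures
$\alpha\ee_\lambda+\beta\ee_0$, whose components then have to be separated.
When $\xi-\E\xi$ is stationary, the equations degenerate, and a separate study
of the periods of $\mm$ is needed. The stationarity of the systems in $\cS_3$
is quoted from~\cite{KSH}.

Parts of the theorem have since been reproved. Molchanov and
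Stucki~\cite[Section~4]{MS} treat exponential measures and their mixtures in
any dimension. They recover the classification for processes of nonconstant
variance, again by way of Deny's theorem. Hashorva~\cite{H} uses exponential
tilting to treat the case $\mm=\ee_1$, $\xi(0)=0$. We know of no earlier proof
that deals with a general $\mm$ without Deny's theorem.

The proof below uses neither that theorem nor a substitute for it, and mixtures
never arise. Both directions of Theorem~\ref{thm:main}, including the
stationarity of $\cS_3$, come from one formula.

\subsection{Organization of the paper}

Section~\ref{sec:proof} contains the proof. In Section~\ref{sec:open} we
comment on the questions raised at the end of~\cite{K}.

\section{Proof of the main result}\label{sec:proof}

\subsection{Idea of the proof}

The intensity measures of the system need not have Laplace transforms. They
acquire them once we put a Gaussian weight on the position of the particle at
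one of the times. The transform can then be written down explicitly, and $\mm$
enters it only through one smooth function $g$, the logarithm of a smoothed
particle density (Lemma~\ref{lem:crit}). If $g$ is affine, then $\mm$ is
exponential and it remains to compare the coefficients of two polynomials
(Proposition~\ref{prop:exp}). Otherwise $g'$ takes two different values. This
gives two independent linear relations for the mean and covariance of $\xi$,
from which we deduce that $\xi$ is stationary (Proposition~\ref{prop:other}).

The new steps are the criterion of Lemma~\ref{lem:crit} for an arbitrary $\mm$
and its differentiation in Proposition~\ref{prop:other}. For exponential $\mm$,
a Laplace transform criterion and the computation in
Proposition~\ref{prop:exp} are essentially those
of~\cite[Proposition~6 and Theorem~10]{KSH} and~\cite[Section~4.1]{MS}. The way
of undoing a Gaussian convolution in Lemma~\ref{lem:g}, and the use of the
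dense range of an additive function, are taken from~\cite{K}. All these
arguments are given in full.

\subsection{Notation}

We write $\mu(t)=\E\xi(t)$, $W(t)=\xi(t)-\mu(t)$, $\sigma^2(t)=\Var\xi(t)$,
$\gamma(t,s)=\Var(\xi(s)-\xi(t))$ and
\begin{equation}\label{eq:kappa}
\kappa(t,s)=\Cov\bigl(\xi(t),\,\xi(s)-\xi(t)\bigr)
=\tfrac12\bigl(\sigma^2(s)-\sigma^2(t)-\gamma(t,s)\bigr).
\end{equation}
A quantity depending on finitely many times is called \emph{invariant} if it is
unchanged whenever the same $h\in\R^d$ is added to all of them.

Let $\bt=(t_0,\dots,t_n)$. By the marking and mapping theorems for Poisson
processes \cite[Section~3.3]{Resnick}, the points $(V_i(t_0),\dots,V_i(t_n))$
form a Poisson process whose intensity $\mm_\bt$ is given by
\begin{equation}\label{eq:intensity}
\int_{\R^{n+1}}F\,d\mm_\bt
=\int_\R\E F\bigl(x+\xi(t_0),\dots,x+\xi(t_n)\bigr)\,\mm(dx),
\qquad F\ge0\text{ Borel}.
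\end{equation}
So $\GS(\mm,\xi)$ is stationary if and only if $\mm_\bt$ is invariant for every
$n\ge0$.

Finally, let $\varphi$ be the standard normal density, and put
\begin{equation}\label{eq:g}
g_t(z)=\log\int_\R\E\,\varphi\bigl(z-x-\xi(t)\bigr)\,\mm(dx),\qquad z\in\R.
\end{equation}

\subsection{Three standard facts}

\begin{itemize}
\item[(F1)] If the Laplace transform
$\theta\mapsto\int e^{\langle\theta,y\rangle}\nu(dy)$ of a measure $\nu$ on
$\R^k$ is finite on all of $\R^k$, then it is smooth and it determines $\nu$.
(It extends to an entire function, whose values at imaginary arguments form
the Fourier transform of $\nu$.)

\item[(F2)] If $(X,D)$ is a Gaussian vector in $\R^2$ and $F\ge0$ is Borel,
then
\[
\E\bigl[e^DF(X)\bigr]=e^{\E D+\frac12\Var D}\;\E F\bigl(X+\Cov(X,D)\bigr).
\]
(The two sides agree for $F(x)=e^{\theta x}$, $\theta\in\R$, so (F1) applies.)

\item[(F3)] For $p:\R^d\to\R$, the difference $p(s)-p(t)$ is invariant if and
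only if $f=p-p(0)$ is additive. In that case $p$ is constant or has dense range
in $\R$. (Invariance gives $f(s+h)-f(h)=f(s)$, and the converse is clear. An
additive $f$ satisfies $f(qt)=qf(t)$ for all rational $q$.)
\end{itemize}

\subsection{Two lemmas}

\begin{lemma}\label{lem:g}
For every $t\in\R^d$, the function $g_t$ is finite and smooth. It is affine if
and only if $\mm$ is exponential. For $\mm=\alpha\ee_\lambda$,
\begin{equation}\label{eq:gexp}
g_t(z)=\log\alpha+\tfrac12\lambda^2-\lambda z+\lambda b(t),
\qquad\text{where } b(t)=\mu(t)+\tfrac\lambda2\sigma^2(t).
\end{equation}
\end{lemma}

\begin{proof}
The function $w\mapsto\E\varphi(w-\xi(t))$ is the normal density with mean
$\mu(t)$ and variance $v=1+\sigma^2(t)$. Hence
\begin{equation}\label{eq:glap}
\exp g_t\bigl(\mu(t)+z\bigr)
=\frac{e^{-z^2/(2v)}}{\sqrt{2\pi v}}\int_\R e^{zx/v}\,e^{-x^2/(2v)}\,\mm(dx).
\end{equation}
The integral is positive since $\mm\ne0$, and finite for all $z$
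by~\eqref{eq:int}. By (F1), $g_t$ is smooth.

If $\mm=\alpha\ee_\lambda$, the substitution $w=z-x-\xi(t)$ in~\eqref{eq:g}
gives
\[
e^{g_t(z)}=\alpha e^{-\lambda z}\;\E e^{\lambda\xi(t)}\int_\R e^{\lambda w}\varphi(w)\,dw,
\]
which is~\eqref{eq:gexp}. Conversely, let $g_t$ be affine with slope
$-\lambda$. Then it equals the right-hand side of~\eqref{eq:gexp} for a
suitable $\alpha>0$. Formula~\eqref{eq:glap}, applied to $\mm$ and to
$\alpha\ee_\lambda$, shows that these two measures have the same Laplace
transform after multiplication by $e^{-x^2/(2v)}$. By (F1), they are equal.
\end{proof}

For $\bt=(t_0,\dots,t_n)$, $z\in\R$ and $a\in\R^n$, put
$D=\sum_{j=1}^na_j(\xi(t_j)-\xi(t_0))$ and
\begin{equation}\label{eq:Lambda}
\Lambda_\bt(z,a)=\E D+\tfrac12\Var D
+g_{t_0}\Bigl(z-\sum_{j=1}^na_j\kappa(t_0,t_j)\Bigr).
\end{equation}

\begin{lemma}\label{lem:crit}
The system $\GS(\mm,\xi)$ is stationary if and only if $\Lambda_\bt(z,a)$ is
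invariant for all $n\ge0$, $z\in\R$ and $a\in\R^n$.
\end{lemma}

\begin{proof}
We have $\Cov(\xi(t_0),D)=\sum_ja_j\kappa(t_0,t_j)$. So \eqref{eq:intensity}
and (F2) give
\[
\int_{\R^{n+1}}\varphi(z-y_0)\,e^{\sum_ja_j(y_j-y_0)}\,\mm_\bt(dy)
=\int_\R\E\bigl[e^D\varphi(z-x-\xi(t_0))\bigr]\,\mm(dx)
=e^{\Lambda_\bt(z,a)}<\infty.
\]
Since $\varphi(z-y_0)=e^{-z^2/2}e^{zy_0}\varphi(y_0)$, the left-hand side is
$e^{-z^2/2}$ times the Laplace transform of the measure
$\varphi(y_0)\,\mm_\bt(dy)$ at the point $(z-\sum_ja_j,a_1,\dots,a_n)$. This
point runs through all of $\R^{n+1}$, and $\varphi>0$. By (F1), the measure
$\mm_\bt$ and the function $\Lambda_\bt$ determine each other.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Exponential measures}

\begin{proposition}\label{prop:exp}
Let $\mm=\alpha\ee_\lambda$ with $\alpha>0$, $\lambda\in\R$. Then
$\GS(\mm,\xi)$ is stationary if and only if $(\mm,\xi)\in\cS_2\cup\cS_3$.
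\end{proposition}

\begin{proof}
Inserting \eqref{eq:gexp} and \eqref{eq:kappa} into~\eqref{eq:Lambda}, we get
\[
\Lambda_\bt(z,a)=\log\alpha+\tfrac12\lambda^2-\lambda z+\lambda b(t_0)
+\sum_{j=1}^na_j\Bigl(b(t_j)-b(t_0)-\tfrac\lambda2\gamma(t_0,t_j)\Bigr)
+\tfrac12\Var D.
\]
This is a polynomial in $a$. By Lemma~\ref{lem:crit}, the system is stationary
if and only if its constant, linear and quadratic parts are invariant for every
$n$. The quadratic form $\Var D$ is invariant exactly when the law of the
centered Gaussian vector $(W(t_j)-W(t_0))_{j=1}^n$ is invariant. For all $n$
together, this says that $W$ has stationary increments. In that case $\gamma$
is invariant, so by (F3) the linear part is invariant exactly when $b-b(0)$ is
additive. Stationarity of the system is therefore equivalent to the three
conditions
\[
W\text{ has stationary increments},\qquad
b-b(0)\text{ is additive},\qquad
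\lambda b\text{ is constant}.
\]
Recall that $\xi=W-\frac\lambda2\sigma^2+b$. For $\lambda=0$ the third
condition is void, and the first two describe $\cS_2$. For $\lambda\ne0$ the
last two conditions say that $b$ is constant, and we obtain $\cS_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: All other measures}

\begin{proposition}\label{prop:other}
If $\mm$ is not exponential and $\GS(\mm,\xi)$ is stationary, then
$(\mm,\xi)\in\cS_1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:crit} with $n=0$, the function $g=g_t$ does not depend on
$t$. By the same lemma with $n=1$, the derivative
\begin{equation}\label{eq:key}
\frac{\partial}{\partial a}\Lambda_{(t,s)}(z,a)\Big|_{a=0}
=\mu(s)-\mu(t)-\kappa(t,s)\,g'(z)
\end{equation}
is invariant for every $z$. By Lemma~\ref{lem:g}, $g$ is not affine, so
$g'(z_1)\ne g'(z_2)$ for some $z_1,z_2$. Subtracting~\eqref{eq:key} at these
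two points shows that $\kappa(t,s)$ is invariant. Hence so is $\mu(s)-\mu(t)$.

By~\eqref{eq:kappa}, the difference
$\sigma^2(s)-\sigma^2(t)=\kappa(t,s)-\kappa(s,t)$ is invariant too. The range
of the nonnegative function $\sigma^2$ is not dense in $\R$, so $\sigma^2$ is
constant by (F3). Thus $\Cov(W(t),W(s))=\kappa(t,s)+\sigma^2$ is invariant, and
$W$ is stationary.

As $\sigma^2$ is constant, \eqref{eq:glap} with $z=0$ shows that $g(\mu(t))$
does not depend on $t$. Since $g$ is continuous and not constant, the range of
$\mu$ is not dense in $\R$. By (F3), $\mu$ is constant.
\end{proof}

Every pair in $\cS_1$ generates a stationary system, because the right-hand
side of~\eqref{eq:intensity} is then invariant. Together with
Propositions~\ref{prop:exp} and~\ref{prop:other}, this proves
Theorem~\ref{thm:main}.\qed

\begin{remark}
Expression~\eqref{eq:key} is the mean displacement from time $t$ to time $s$ of
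a particle that is observed at $z$ at time $t$, with a standard normal
observation error. Its form is an instance of Gaussian integration by parts,
familiar in statistics as Tweedie's formula.
\end{remark}

\section{Open questions}\label{sec:open}

Two questions are raised at the end of~\cite{K}, and this note does not settle
them. The first concerns particles in $\R^k$, for which partial results are
given in~\cite{MS}. An obstacle noted there is that the convolution equations
can no longer be reduced to Deny's equation. The argument above does not use
this reduction, so it is a natural starting point.

The second concerns starting points that are not Poisson. If they are
independent of the $\xi_i$ and have a mean measure $\mm\neq0$
satisfying~\eqref{eq:int}, then \eqref{eq:intensity} still gives the mean
measures of the system. Stationarity therefore still forces
$(\mm,\xi)\in\cS_1\cup\cS_2\cup\cS_3$. Our method sees only mean measures and
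does not decide which point processes can occur.

\begin{thebibliography}{10}

\bibitem{BR}
Brown, B. M. and Resnick, S. I. (1977).
Extreme values of independent stochastic processes.
\emph{J. Appl. Probab.} \textbf{14} 732--739.

\bibitem{Brown}
Brown, M. (1970).
A property of Poisson processes and its application to macroscopic equilibrium
of particle systems.
\emph{Ann. Math. Statist.} \textbf{41} 1935--1941.

\bibitem{Deny}
Deny, J. (1959--1960).
Sur l'\'equation de convolution $\mu=\mu*\sigma$.
\emph{S\'eminaire Brelot--Choquet--Deny. Th\'eorie du potentiel} \textbf{4}.

\bibitem{EK}
Engelke, S. and Kabluchko, Z. (2015).
Max-stable processes and stationary systems of L\'evy particles.
\emph{Stochastic Process. Appl.} \textbf{125}. arXiv:1412.7444.

\bibitem{H}
Hashorva, E. (2018).
Representations of max-stable processes via exponential tilting.
\emph{Stochastic Process. Appl.} \textbf{128}. arXiv:1605.03208.

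\bibitem{K}
Kabluchko, Z. (2010).
Stationary systems of Gaussian processes.
\emph{Ann. Appl. Probab.} \textbf{20} 2295--2317. arXiv:0903.2738.

\bibitem{KSH}
Kabluchko, Z., Schlather, M. and de Haan, L. (2009).
Stationary max-stable fields associated to negative definite functions.
\emph{Ann. Probab.} \textbf{37} 2042--2065. arXiv:0806.2780.

\bibitem{MS}
Molchanov, I. and Stucki, K. (2013).
Stationarity of multivariate particle systems.
\emph{Stochastic Process. Appl.} \textbf{123}. arXiv:1201.4765.

\bibitem{Resnick}
Resnick, S. I. (1987).
\emph{Extreme Values, Regular Variation, and Point Processes}.
Springer, New York.

\bibitem{Scheffel}
Scheffel, I. (2026).
Maxima of stationary systems of randomly time-changed L\'evy particles.
Preprint, arXiv:2604.11434.

\end{thebibliography}

\end{document}
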